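# Completeness of the Dressing Approach to Symmetry Flows and Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dressing method is complete for each single equation of a generalized Drinfeld–Sokolov hierarchy with Lax operator $D_x+E+A$. The affine algebra, its gradation and the semisimple grade-one element $E$ are arbitrary. Every finite system of pseudopotentials is solved by the dressing matrix, the tau-function and the wave function. We determine all symmetries depending on such variables, and deduce complete lists of local symmetries, local conservation laws and zero-curvature representations.

## 1. Introduction

A graded affine Lie algebra and a semisimple element $E$ of grade one determine a Lax operator $L=D_x+E+A$ and a hierarchy of evolution equations for $A$ [2, 3]. The class contains the modified Drinfeld–Sokolov, multicomponent nonlinear Schrödinger, $N$-wave and constrained KP equations. Aratyn, Gomes, Nissimov, Pacheva and Zimerman [1] used the dressing matrix $\Theta$ to attach a symmetry to each element of non-negative grade in the centralizer of $E$, which may be non-abelian. They obtained Virasoro flows, conservation laws and the tau-function from the same data.

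Those are existence results. Here we prove their converses. We fix one equation of the hierarchy, other than a translation, and impose no compatibility with the remaining flows. We allow arbitrary analytic dependence on $x$, $t$, derivatives of any order, and nonlocal variables in the sense of finite-dimensional coverings [4].

We first show that every nonlocal variable is a function of $x$, $t$, $\Theta$, the tau-function, and finitely many Taylor coefficients of the wave function in the spectral parameter (Theorem 4.1). The main result, Theorem 5.1, lists all symmetries depending on these variables. Those that do not involve the wave function are exactly the flows of [1], together with a Galilean boost in the homogeneous gradation. Section 6 extracts all local symmetries, conservation laws and coverings. Everything rests on Theorem 3.1: a flat connection along $x$ and $t$ extends uniquely to the whole affine algebra.

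Several ingredients are known. The description of the jet space as a homogeneous space of a loop group, and the use of Lie algebra cohomology for integrals of motion, are due to Feigin, Frenkel and Enriquez [5]. Virasoro flows appear in [6], and local densities attached to the non-abelian centralizer appear in [8]. Completeness of local conservation laws is classical for particular equations such as KdV [12].

The closest earlier results concern individual equations. Rasin and Schiff [7] found four generating families that contain all *known* symmetries of KdV, and raised the prospect of such a description for integrable equations in general. Extending the method of [9], Igonin [10] described the coverings of the KdV and Krichever–Novikov equations. Igonin and Manno [11] did so, up to nilpotent ideals, for the nonlinear Schrödinger and Landau–Lifshitz systems. To our knowledge, the extension theorem, the classification of coverings for the whole class, and the completeness of the list of nonlocal symmetries are new. We work with complex-analytic germs, and we do not treat superalgebras.

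## 2. Dressing Variables

The algebraic facts used below are collected in Section 7.

Let $\mathfrak g=\bigoplus_{j\in\mathbb Z/m}\mathfrak g_j$ be a graded simple complex Lie algebra. Put
$$\mathcal G=\bigoplus_{j\in\mathbb Z}\mathcal G_j,\qquad \mathcal G_j=\mathfrak g_{j\bmod m}\,z^j,\qquad \lambda=z^m,\qquad Q=z\frac{d}{dz}.$$
Let $\langle X,Y\rangle$ be the constant term of the Killing form. The affine algebra is $\widehat{\mathcal G}=\mathcal G\oplus\mathbb CC$ with bracket $[X,Y]+\langle QX,Y\rangle C$. This covers the twisted and untwisted algebras in all their gradations of type $\mathbf s$ [13, Ch. 8].

Subscripts $+$ and $-$ refer to grades $\ge0$ and $<0$. A bar allows series with infinitely many negative grades. A statement holds *for low $X$* if it holds for all $X\in\mathcal G_j$ with $j$ sufficiently negative.

Let $E=ez$, with $e\in\mathfrak g_1$ semisimple and non-zero. Then $\mathcal G=\mathcal K\oplus\mathcal M$, where $\mathcal K$ and $\mathcal M$ are the kernel and the image of $\operatorname{ad}E$. The map $\operatorname{ad}E:\mathcal M_j\to\mathcal M_{j+1}$ is bijective. Let $\mathcal C$ be the center of $\mathcal K$.

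For a potential $A\in\mathcal M_0$, the recursion of [1, §2] gives a unique $U\in\exp\overline{\mathcal M}_-$ such that
$$U^{-1}(D_x+E+A)U=D_x+E+K^-,\qquad K^-\in\overline{\mathcal K}_-. \tag{2.1}$$
The components of $\log U$ and $K^-$ are differential polynomials in $A$. We fix $b\in\mathcal C_{>0}$, not necessarily homogeneous, with
$$b\notin\mathbb CE,$$
and study the single equation
$$D_tA=D_xB+[E+A,B],\qquad B=(UbU^{-1})_+. \tag{2.2}$$
The condition on $b$ cannot be dropped. For $b\in\mathbb CE$ the equation is a translation, and every function of the jets of $A$ is a symmetry.

**Definition 2.1.** For $0\ne q\in\mathbb C[\lambda]$, let $G_q$ be the simply connected Lie group of $\mathcal G_+/q\mathcal G_+$. The *dressing variables* are
$$x,\quad t,\quad \Theta\in\exp\overline{\mathcal G}_-,\quad T\in\mathbb C,\quad \Psi\in G_q .$$
Fix any base point with $\Psi=1$. Let $\mathcal O_q$ be the ring of holomorphic germs that depend on $x,t,T,\Psi$ and finitely many components of $\log\Theta$. If $q$ divides $q'$ then $\mathcal O_q\subset\mathcal O_{q'}$. We put $\mathcal O=\bigcup_q\mathcal O_q$.

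Write $X^\Theta=\Theta X\Theta^{-1}$ and $J(X)=\langle\Theta^{-1}Q\Theta,X\rangle$. For $X\in\mathcal G$ define derivations, which kill $x$ and $t$, by
$$\delta_X\Theta=X^\Theta_-\Theta,\qquad \delta_X\Psi=-X^\Theta_+\Psi,\qquad \delta_XT=J(X),\qquad \delta_C=\partial_T. \tag{2.3}$$
Thus $T=-\log\tau$ in the notation of [1], and $\Psi$ records the Taylor coefficients of the wave function at the zeros of $q$.

Let $\mathfrak d=\widehat{\mathcal G}\oplus\mathbb C\partial_x\oplus\mathbb C\partial_t$, with $\partial_x,\partial_t$ central. A $\mathfrak d$-module is *restricted* if each of its vectors is killed by low $X$.

**Lemma 2.1.** *Formulas (2.3) make $\mathcal O_q$ a restricted $\mathfrak d$-module. For any $\mathcal G_+$-module $V$, the space $\mathcal O_q\otimes V$ is a restricted $\mathfrak d$-module under*
$$X*u=\delta_Xu+X^\Theta_+\cdot u\qquad(X\in\mathcal G),$$
*with $C,\partial_x,\partial_t$ acting on the coefficients.*

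*Proof.* From $\delta_XY^\Theta=[X^\Theta_-,Y^\Theta]$ we get
$$\delta_XY^\Theta_\pm-\delta_YX^\Theta_\pm\pm[X^\Theta_\pm,Y^\Theta_\pm]=[X,Y]^\Theta_\pm . \tag{2.4}$$
These are the commutation relations on $\Theta$, $\Psi$ and $V$. Next, $\delta_XJ(Y)=\langle Q(X^\Theta_-),Y^\Theta_+\rangle$. Hence
$$\delta_XJ(Y)-\delta_YJ(X)=\langle Q(X^\Theta),Y^\Theta\rangle=J([X,Y])+\langle QX,Y\rangle, \tag{2.5}$$
which is the relation on $T$. For $X\in\mathcal G_-$ we have $\delta_X\Theta=\Theta X$, $X^\Theta_+=0$ and $J(X)=0$. So the modules are restricted. $\square$

We put $D_x=\partial_x+E$ and $D_t=\partial_t+b$ in $\mathfrak d$, and use the same symbols for their actions on $\mathcal O$. Factor $\Theta=US$ with $U\in\exp\overline{\mathcal M}_-$ and $S\in\exp\overline{\mathcal K}_-$. Define $A$ by $E^\Theta_+=E+A$.

**Lemma 2.2.** *The potential $A$ satisfies (2.2). Its jets $D_x^jA$ and the components of $\log U$ are related by an invertible polynomial change of coordinates.*

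*Proof.* We have $D_x\Theta=\Theta E-(E+A)\Theta$. This gives (2.1) with $K^-=-(D_xS)S^{-1}$. So $\log U$ is the differential polynomial described above, and (2.4) gives (2.2).

Conversely, $A$ depends only on $U$. The fields $\delta_Y$ with $Y\in\mathcal K_-$ span the $S$-directions and commute with $D_x$ on functions of $\Theta$. Thus all jets of $A$ are polynomials in $\log U$. Every jet occurs, because every formal series $A(x)$ has a dressing matrix $\Theta(x)$ [1, §2]. $\square$

The *local functions*, meaning the germs depending on $x$, $t$ and finitely many jets of $A$, are therefore the elements of $\mathcal O$ independent of $S,T,\Psi$.

## 3. Flat Connections and the Affine Algebra

**Theorem 3.1.** *Let $\mathcal V$ be a Lie algebra with a restricted action of $\mathfrak d$ by derivations. Let $v_x,v_t\in\mathcal V$ be such that $\nabla_x=D_x+v_x$ and $\nabla_t=D_t+v_t$ commute in $\mathfrak d\ltimes\mathcal V$. Then there is a unique homomorphism*
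$$\iota:\mathfrak d\to\mathfrak d\ltimes\mathcal V,\qquad \iota(X)=X+c(X),\quad c(X)\in\mathcal V,$$
*with $c(D_x)=v_x$, $c(D_t)=v_t$ and $c(X)=0$ for low $X$. An element of $\mathcal V$ that commutes with $\nabla_x$ commutes with $\iota(\widehat{\mathcal G})$.*

The proof occupies this section. We let $\nabla_x,\nabla_t$ act by commutators on $\mathcal E=\widehat{\mathcal G}\ltimes\mathcal V$. They are commuting derivations that cover $\operatorname{ad}E$ and $\operatorname{ad}b$. For each fixed $Y+v\in\mathfrak d\ltimes\mathcal V$,
$$[Y+v,X]=[Y,X]\quad\text{for low }X. \tag{3.1}$$

### 3.1 Lifting the Image of ad E

For $X\in\mathcal M$ put
$$\widetilde X=\nabla_x^{\,r}\big((\operatorname{ad}E)^{-r}X\big),\qquad r\gg0. \tag{3.2}$$
By (3.1) this does not depend on large $r$, and
$$\nabla_x\widetilde X=\widetilde{[E,X]},\qquad \nabla_t\widetilde X=\widetilde{[b,X]},\qquad \widetilde X=X\ \text{ for low }X\in\mathcal M.$$
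Let $\mathcal L\subset\mathcal E$ be the subalgebra generated by these lifts. It is stable under $\nabla_x$ and $\nabla_t$. By Lemma 7.1(a),(b) and (3.1), it maps onto $\widehat{\mathcal G}$ and contains all low $X$.

Let $\mathfrak c$ be the center of the centralizer of $e$ in $\mathfrak g$. Decompose $[e,\mathfrak g]=\bigoplus_\alpha\mathfrak g^\alpha$ into weight spaces of $\mathfrak c$. Each of these weights has $\alpha(e)\neq0$. For $a\in\mathfrak g^\alpha$ with graded components $a_j$, put
$$a(w)=\sum_{j\in\mathbb Z}(a_{j\bmod m}z^j)\,w^{-j},\qquad k_\alpha(w)=\alpha(e)w,\qquad \omega_\alpha(w)=\alpha(b(w)).$$
The coefficients of the series $a(w)$ span $\mathcal M$, and
$$[E,a(w)]=k_\alpha(w)a(w),\qquad [b,a(w)]=\omega_\alpha(w)a(w). \tag{3.3}$$
For $v\in\mathcal V$ the series $[\widetilde a(w),v]$ lies in $\mathcal V((w^{-1}))$. Unless it vanishes, it therefore has a leading coefficient.

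Call $\alpha$ and $\beta$ *parallel* if $\omega_\alpha=\kappa k_\alpha$ and $\omega_\beta=\kappa k_\beta$ with the same constant $\kappa$.

### 3.2 Torsion

Let $\mathcal T\subset\mathcal V$ consist of the elements killed by $p(\nabla_x,\nabla_t)$ for some non-zero polynomial $p(\mu,\nu)$.

**Lemma 3.1.** *We have $[\mathcal L,\mathcal T]\subset\mathcal T$. The centralizer $\mathcal I$ of $\mathcal T$ in $\mathcal L$ is an ideal of $\mathcal L$, is stable under $\nabla_x,\nabla_t$, and maps onto $\widehat{\mathcal G}$.*

*Proof.* Put $\ell_\alpha(\mu,\nu)=\nu-\kappa\mu$ if $\omega_\alpha=\kappa k_\alpha$. Otherwise $\deg\omega_\alpha\ge2$, and we put $\ell_\alpha=\mu$. Let $\mathcal T_\alpha\subset\mathcal T$ consist of the elements killed by a non-zero polynomial in $\ell_\alpha(\nabla_x,\nabla_t)$.

Suppose $p(\nabla_x,\nabla_t)v=0$ with $p\ne0$, and let $a\in\mathfrak g^\alpha$. By (3.3),
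$$P(\nabla_x,\nabla_t,w)\,[\widetilde a(w),v]=0,\qquad P=p\big(\mu-k_\alpha(w),\,\nu-\omega_\alpha(w)\big). \tag{3.4}$$
The polynomial $P$ satisfies $(\partial_w+k_\alpha'\partial_\mu+\omega_\alpha'\partial_\nu)P=0$. The highest power of $w$ in this identity shows that the leading coefficient of $P$ in $w$ is a non-zero polynomial in $\ell_\alpha$. Such a polynomial acts injectively on $\mathcal V/\mathcal T_\alpha$. Reading (3.4) modulo $\mathcal T_\alpha$, we find that all coefficients of $[\widetilde a(w),v]$ lie in $\mathcal T_\alpha$. Hence $[\mathcal L,\mathcal T]\subset\mathcal T$, and $\mathcal I$ is a stable ideal.

Now let $\beta$ be non-parallel to $\alpha$, and take $a'\in\mathfrak g^\beta$ and $u\in\mathcal T_\alpha$. Then $\ell_\alpha(k_\beta(w),\omega_\beta(w))$ is not constant. So in (3.4), written for $a'$ and $u$, the leading coefficient of $P$ is a non-zero number. It follows that $[\widetilde a'(w),u]=0$.

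Consequently $\operatorname{ad}\widetilde a'(w')\operatorname{ad}\widetilde a(w)$ kills $\mathcal T$, and so does the product in the other order. Thus $\mathcal I$ contains all coefficients of $[\widetilde a(w),\widetilde a'(w')]$. By Lemma 7.2 we can arrange that $[a,a']\ne0$. Lemma 7.1(c) then shows that $\mathcal I$ maps onto $\widehat{\mathcal G}$. $\square$

### 3.3 Commutation Relations

**Lemma 3.2.** $\mathcal L\cap\mathcal V\subset\mathcal T$.

*Proof.* Regard $\mathcal E$ as a $\mathbb C[\mu,\nu]$-module through $\nabla_x,\nabla_t$. Let $\mathbb F=\mathbb C(\mu,\nu)$ and $\mathcal V_{\mathbb F}=\mathbb F\otimes_{\mathbb C[\mu,\nu]}\mathcal V$. Put
$$\mathcal E^\sharp=(\mathcal E\oplus\mathcal V_{\mathbb F})/\{(v,-1\otimes v):v\in\mathcal V\}.$$
This module is an extension of $\widehat{\mathcal G}$ by $\mathcal V_{\mathbb F}$, and the kernel of $\mathcal E\to\mathcal E^\sharp$ is $\mathcal T$. By Lemma 3.1 the image $\mathcal L^\sharp=\mathcal L/(\mathcal L\cap\mathcal T)$ of $\mathcal L$ is a Lie algebra.

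Define a section $s:\widehat{\mathcal G}\to\mathcal E^\sharp$ as follows. On $\mathcal M$, let $sX$ be the image of $\widetilde X$. On $\widehat{\mathcal K}=\mathcal K\oplus\mathbb CC$ we have $(\operatorname{ad}E)^2=0$, while $\nabla_x$ is invertible on $\mathcal V_{\mathbb F}$. There we let $sX$ be the unique lift killed by $\nabla_x^2$. Then $s$ is a module map, and $sX=X$ for low $X$.

Whenever $sX,sY\in\mathcal L^\sharp$, put $R(X,Y)=[sX,sY]-s[X,Y]\in\mathcal V_{\mathbb F}$. Then
$$\mu R(X,Y)=R([E,X],Y)+R(X,[E,Y]), \tag{3.5}$$
and the same holds with $\nu,b$ in place of $\mu,E$. For fixed $Y$, (3.1) gives $R(X,Y)=0$ for low $X$.

Take $a\in\mathfrak g^\alpha$ and $a'\in\mathfrak g^\beta$. The series $R(a(w),a'(w'))$ is killed by
$$\mu-k_\alpha(w)-k_\beta(w')\qquad\text{and}\qquad \nu-\omega_\alpha(w)-\omega_\beta(w').$$
Eliminating $w'$, we see that it is killed by
$$\nu-\omega_\alpha(w)-\omega_\beta\!\left(\frac{\mu-k_\alpha(w)}{\beta(e)}\right),$$
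a non-zero element of $\mathbb F[w]$. The coefficient of each power of $w'$ in the series lies in $\mathcal V_{\mathbb F}((w^{-1}))$, where this element acts injectively. So $R=0$ on $\mathcal M\times\mathcal M$.

Since $\widehat{\mathcal G}=\mathcal M+[\mathcal M,\mathcal M]$, it follows that $s(\widehat{\mathcal G})\subset\mathcal L^\sharp$. Thus $R$ is defined everywhere. For $X\in\mathcal M$, (3.5) gives
$$R(X,Y)=\mu^rR\big((\operatorname{ad}E)^{-r}X,Y\big)=0\qquad(r\gg0),$$
first for $Y=C$ and then for $Y\in\mathcal K$. For $X,Y\in\widehat{\mathcal K}$ it gives $\mu^3R(X,Y)=0$. Therefore $R=0$ and $s$ is a homomorphism. Its image contains the generators of $\mathcal L^\sharp$, so $\mathcal L^\sharp\to\widehat{\mathcal G}$ is an isomorphism. $\square$

*Proof of Theorem 3.1.* By the two lemmas, $\mathcal I\to\widehat{\mathcal G}$ is a central extension. The affine algebra is centrally closed (Section 7), so $[\mathcal I,\mathcal I]\to\widehat{\mathcal G}$ is an isomorphism. Let $\iota$ be its inverse. Since $[\mathcal I,\mathcal I]$ is stable under $\nabla_x,\nabla_t$, the rules $\iota(D_x)=\nabla_x$ and $\iota(D_t)=\nabla_t$ extend $\iota$ to a homomorphism on $\mathfrak d$.

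Lift a basis of $\mathcal G_1$ to $\mathcal I$. Low $X$ lie in $\mathcal L$, and $\mathcal G_j=[\mathcal G_1,\mathcal G_{j-1}]$. By (3.1), low $X$ therefore lie in $\mathcal I$. Repeating the argument, they lie in $[\mathcal I,\mathcal I]$. So $c(X)=0$ for low $X$.

Any $\iota$ with the stated properties is given by (3.2) on $\mathcal M$, and $\mathcal M$ generates $\widehat{\mathcal G}$. This proves uniqueness. Finally, if $\nabla_xv=0$, then $[\widetilde X,v]=\nabla_x^r[(\operatorname{ad}E)^{-r}X,v]=0$ for all $X\in\mathcal M$. $\square$

The last assertion, applied to the abelian algebra $\mathcal O_q$ with $v_x=v_t=0$, has the following consequence.

**Corollary 3.1.** *An element of $\mathcal O$ killed by $D_x$ is a function of $t$ alone. If it is also killed by $D_t$, it is constant.*

## 4. Nonlocal Variables

We apply Theorem 3.1 to two kinds of algebras.

* **(a)** $\mathcal V$ consists of germs of vector fields in new variables $y\in\mathbb C^n$, with coefficients holomorphic in $y$ and in finitely many coordinates of $\mathcal O_q$.
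* **(b)** $\mathcal V=\mathcal O_q\otimes V$ with zero bracket. Here $c$ is a one-cocycle: $c([X,Y])=X*c(Y)-Y*c(X)$.

The next statement is a form of Shapiro's lemma.

**Lemma 4.1.** *After a change of fibre coordinates $y\mapsto\bar y$ in case (a), or after subtracting a coboundary $X\mapsto X*u$ in case (b), we have*
$$c(X)=\gamma(X^\Theta_+)\quad(X\in\mathcal G),\qquad c(C)=c(\partial_x)=c(\partial_t)=0. \tag{4.1}$$
*Here $\gamma$ is a linear map from $\mathcal G_+$ to elements of $\mathcal V$ independent of $x,t,\Theta,T$. The map $X\mapsto X+\gamma(X)$ is a homomorphism on $\mathcal G_+$, where $X$ acts on such elements as it does at $\Theta=1$.*

*Proof.* Put $\mathfrak r=\mathcal G_-\oplus\mathbb CC\oplus\mathbb C\partial_x\oplus\mathbb C\partial_t$. Choose $r$ so that $c$ kills all grades below $-r$, and so that the finite-dimensional space $c(\mathfrak r)$ involves only components of $\log\Theta$ of grade $\ge-r$. These components, together with $x,t,T$, are coordinates on a finite-dimensional manifold. The algebra $\mathfrak r/\mathcal G_{<-r}$ provides a frame on it, and $\iota(\mathfrak r)$ is a flat connection with parameter $\Psi$. By the Frobenius theorem in case (a), or the Poincaré lemma in case (b), we may assume $c(\mathfrak r)=0$.

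Then $c(X)$ is independent of $x,t,T$, and $\delta_Yc(X)=c([Y,X])$ for $Y\in\mathcal G_-$. Extend $c$ linearly over functions of $\Theta$ and put $\gamma(X)=c(\Theta^{-1}X\Theta)$. This is a finite sum, and it vanishes for $X\in\mathcal G_-$. For $Y\in\mathcal G_-$ we have $\delta_Y(\Theta^{-1}X\Theta)=-[Y,\Theta^{-1}X\Theta]$, so $\gamma(X)$ is independent of $\Theta$. This gives (4.1).

The homomorphism identity for $\iota$ is now polynomial in $\Theta$. Setting $\Theta=1$ in it gives the last claim. $\square$

**Definition 4.1.** A *covering* is a system
$$D_xy=v_x(y),\qquad D_ty=v_t(y), \tag{4.2}$$
with $v_x,v_t$ as in (a) and $[D_x+v_x,D_t+v_t]=0$.

Potentials of conservation laws, linear problems of Lax pairs and Bäcklund pseudopotentials are all of this form. So are finite towers of them.

**Theorem 4.1.** *Every covering has a solution $y\in\mathcal O^n$ with any prescribed value at the base point.*

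*Proof.* By Theorem 3.1 and Lemma 4.1 we may assume $v_x=\gamma(E+A)$ and $v_t=\gamma(B)$. The algebra $\mathcal G_+$ acts by the fields $X+\gamma(X)$ on the finite-dimensional manifold with coordinates $(\Psi,\bar y)$. It is finitely generated, so these fields share a domain.

The isotropy algebra of the chosen point has finite codimension. By Lemma 7.3 it contains $q'\mathcal G_+$ for some multiple $q'$ of $q$. Replace $\Psi$ by $\Psi'\in G_{q'}$. The isotropy algebra is then exactly $q'\mathcal G_+$.

By Nagano's theorem [15], a Lie algebra of analytic vector fields has, through each point, an integral manifold whose tangent spaces are the spaces of values of the fields. Here the tangent spaces are complex, and at the chosen point the tangent space projects isomorphically onto that of $G_{q'}$. So the integral manifold is locally a holomorphic graph $\bar y=F(\Psi')$. Tangency gives $\delta_XF=\gamma(X^\Theta_+)(F)$ for all $X\in\mathcal G$. The cases $X=E$ and $X=b$ are (4.2). $\square$

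## 5. Classification of Symmetry Flows

Let $B_*(\varphi)=\sum_j\big(\partial B/\partial(D_x^jA)\big)D_x^j\varphi$ be the linearization of $B$. The action $*$ now refers to the adjoint representation, so $D_x*Z=D_xZ+[E+A,Z]$ and $D_t*Z=D_tZ+[B,Z]$.

**Definition 5.1.** A *symmetry* with coefficients in $\mathcal O_q$ is a solution $\varphi\in\mathcal O_q\otimes\mathcal M_0$ of the linearization of (2.2):
$$D_t*\varphi=D_x*B_*(\varphi). \tag{5.1}$$

This is the weakest usual notion, called a shadow in [4]. It includes the nonlocal symmetries of every covering. Indeed, Theorem 4.1 provides a solution $y\in\mathcal O^n$ through any point of the covering, and substituting it turns a shadow into a solution of (5.1) over $\mathcal O$.

### 5.1 Construction of the Flows

Let $\mathcal G_{\rm rat}=\mathbb C(\lambda)\otimes_{\mathbb C[\lambda^{\pm1}]}\mathcal G$ and $\mathcal D=\mathcal G_{\rm rat}\rtimes\mathbb C(\lambda)Q$. Put
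$$\mathcal D_q=\{Z\in\mathcal D:\ [Z,q\mathcal G_+]\subset\mathcal G_+\}.$$
By Lemma 7.4(b) the group $G_q$ acts on $\mathcal D_q/\mathcal G_+$. The $*$-invariant elements of $\mathcal O_q\otimes(\mathcal D_q/\mathcal G_+)$ are exactly the $\Psi\zeta$ with $\zeta$ constant, because $X*(\Psi u)=\Psi\,\delta_Xu$.

Take $X\in\mathcal K_+$ and $\zeta\in\mathcal D_q/\mathcal G_+$. Let $f\in\mathbb C(\lambda)$ be the coefficient of $Q$ in $\zeta$. Put $\xi=xE+tb$ and
$$\Gamma=\Theta\big(X+fQ+f\,(Q\xi)\big)\Theta^{-1},$$
where rational functions are expanded at $z=\infty$. There is a unique $Z=Z_{X,\zeta}\in\mathcal O_q\otimes\mathcal D_q$ such that
$$Z\equiv\Psi\zeta \pmod{\mathcal G_+},\qquad W:=\Gamma-Z\ \text{ takes values in }\overline{\mathcal G}_-.$$
We define $\varphi_{X,\zeta}=D_x*Z$.

**Proposition 5.1.** *The element $\varphi_{X,\zeta}$ is the variation of $A$ under $\delta\Theta=W\Theta$. It is a symmetry, and $B_*(\varphi_{X,\zeta})=D_t*Z$.*

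*Proof.* The element $X+fQ+f(Q\xi)$ commutes with $\partial_x+E$ and $\partial_t+b$. So $D_x*\Gamma=D_t*\Gamma=0$. The class of $Z$ is invariant, so $D_x*Z$ takes values in $\mathcal G_+$. Therefore
$$D_x*Z=-(D_x*W)_+=[W,E^\Theta]_+=\delta A=[W_{-1},E]\in\mathcal O_q\otimes\mathcal M_0 .$$
In the same way $D_t*Z=\delta B$.

Set $\delta x=\delta t=0$. From $D_x\Theta=\Theta E-(E+A)\Theta$ we get
$$(D_x\delta-\delta D_x)\Theta=(D_x*W+\delta A)\Theta=0,$$
and likewise for $D_t$. Hence $\delta B=B_*(\delta A)$, and applying $\delta$ to (2.2) gives (5.1). $\square$

For $\zeta=0$ these are the flows $\delta_X$ of [1]. For $m=1$, $X=0$ and $\zeta=a/(z-p)$ we obtain the squared eigenfunction symmetry $[e,\Psi(p)a\Psi(p)^{-1}]$. Classes with $f\ne0$ give non-isospectral flows.

### 5.2 Completeness

**Theorem 5.1.** *The map $(X,\zeta)\mapsto\varphi_{X,\zeta}$ is a linear isomorphism from*
$$\mathcal K_+\oplus(\mathcal D_q/\mathcal G_+)$$
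*onto the space of all symmetries of (2.2) with coefficients in $\mathcal O_q$. The symmetries with coefficients in $\mathcal O$ are therefore parametrized by $\mathcal K_+\oplus(\mathcal D/\mathcal G_+)$.*

*Proof.* Write $I=q\mathcal G_+$.

*Injectivity.* Suppose $D_x*Z_{X,\zeta}=0$. Apply the last assertion of Theorem 3.1 to the module $\mathcal O_q\otimes\mathcal D_q$. It shows that $Z=Z_{X,\zeta}$ is $\widehat{\mathcal G}$-invariant, and in particular independent of $\Theta$ and $T$. For $Y\in I$, setting $\Theta=1$ in $Y*Z=0$ gives $[Y,Z]=0$. So $Z=0$ by Lemma 7.4(a). Hence $\zeta=0$ and $X^\Theta_+=0$, which forces $X=0$.

*Construction of $\zeta$.* Let $\varphi$ be a symmetry. Equation (5.1) is the hypothesis of Theorem 3.1 in case (b), with $V=\mathcal G_+$, $v_x=\varphi$ and $v_t=B_*(\varphi)$. Let $c$ be the resulting cocycle. By Lemma 4.1 it is the sum of a coboundary $X*u$ and a cocycle (4.1).

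At $\Theta=1$ the ideal $I$ does not move $\Psi$. Hence
$$\gamma([X,Y])=[X,\gamma(Y)]+[\gamma(X),Y]\qquad(X,Y\in I).$$
Applying any linear functional to the coefficients of $\gamma$ gives a derivation $I\to\mathcal G_+$. By Lemma 7.4(a), such a derivation comes from $\mathcal D_q$ and is determined by its values on a fixed finite set. So the coefficients of $\gamma(I)$ span a finite-dimensional space. Consequently $\gamma(Y)=[Y,Z_1]$ on $I$, for some $Z_1\in\mathcal O_q\otimes\mathcal D_q$ depending only on $\Psi$.

For $X\in\mathcal G_+$ and $Y\in I$, the cocycle identity at $\Theta=1$ now reduces to $[Y,\,X*Z_1-\gamma(X)]=0$. Thus $\gamma(X)=X*Z_1$ at $\Theta=1$. With $Z=u+Z_1$ we obtain $c(X)=X*Z$ on all of $\mathfrak d$. In particular,
$$\varphi=D_x*Z,\qquad B_*(\varphi)=D_t*Z. \tag{5.2}$$
Since $c$ takes values in $\mathcal O_q\otimes\mathcal G_+$, the class of $Z$ modulo $\mathcal G_+$ is invariant. So it equals $\Psi\zeta$ for some $\zeta$. After subtracting $\varphi_{0,\zeta}$, we may assume that (5.2) holds with $Z\in\mathcal O_q\otimes\mathcal G_+$.

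*Construction of $X$.* Let $Z_r$ be the component of $Z$ of highest grade $r\ge0$. We use only the fact that $D_x*Z$ takes values in $\mathcal M_0$. In grade $r+1$ this gives $[E,Z_r]=0$. The $\mathcal K$-component in grade $r$ then gives $D_xZ_r=0$. By Corollary 3.1, $Z_r$ is a $\mathcal K_r$-valued function of $t$.

Subtracting $(Z_r^\Theta)_+$ lowers $r$ and keeps $D_x*Z$ in $\mathcal M_0$. By induction $Z=(X(t)^\Theta)_+$ with $X(t)\in\mathcal K_+$. The operator $B_*$ involves only $D_x$, so Proposition 5.1 yields
$$0=D_t*Z-B_*(\varphi)=\big((dX/dt)^\Theta\big)_+ .$$
Hence $X$ is constant and $\varphi=\varphi_{X,0}$.

Finally, every element of $\mathcal D$ lies in some $\mathcal D_q$. This gives the statement for $\mathcal O$. $\square$

### 5.3 Virasoro Flows and Miura Maps

For $q=1$, Theorem 5.1 and Lemma 7.4(c) give the converse to the construction of [1].

**Corollary 5.1.** *The symmetries depending on $x$, $t$, $\Theta$ and $\tau$ are spanned by the flows $\delta_X$ with $X\in\mathcal K_+$ and the Virasoro flows $\varphi_{0,\lambda^jQ}$. Here $j\ge0$ if $m>1$, and $j\ge-1$ if $m=1$.*

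The classification also descends through Miura maps, such as the one from mKdV to KdV.

**Corollary 5.2.** *Let a differential substitution map (2.2) to an evolution system with unknowns $\mathbf u$. Suppose that $x$, $t$, the $x$-jets of $\mathbf u$ and finitely many further functions $y$ form coordinates for the local functions. Then every $\mathcal O$-valued symmetry $\psi$ of that system is induced by some $\varphi_{X,\zeta}$.*

*Proof.* Put $\delta x=\delta t=0$, $\delta(D_x^j\mathbf u)=D_x^j\psi$ and $\delta y=y'$, with new unknowns $y'$. Impose $D_xy'=\delta(D_xy)$ and $D_ty'=\delta(D_ty)$. Then $\delta$ commutes with $D_x$ and $D_t$ on every local coordinate. Hence $[D_x,D_t]y'=\delta[D_x,D_t]y=0$, and the system for $y'$ is a covering. By Theorem 4.1 it has a solution in $\mathcal O$. Now $\delta A$ is a symmetry of (2.2), and Theorem 5.1 applies. $\square$

## 6. Local Symmetries and Conservation Laws

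### 6.1 Local Symmetries

**Theorem 6.1.** *The local symmetries of (2.2) are spanned by:*

1. *the flows $\delta_XA$ with $X\in\mathcal K_0\oplus\mathcal C_{>0}$;*
2. *the scaling flow $A+xD_xA+t\,\delta_{Qb}A$;*
3. *for $m=1$ only, the Galilean flow $x[A,e]+t\,\delta_{db/dz}A$.*

*Proof.* By Corollary 5.1 a local symmetry is $\varphi_{X,fQ}$, with $f\in\lambda^{-1}\mathbb C[\lambda]$. Such a symmetry is local exactly when it is killed by $\delta_Y$ for all $Y\in\mathcal K_-$. Since $\delta_Y\Gamma=[Y,X+fQ]^\Theta$, we have
$$\delta_Y\varphi_{X,fQ}=\varphi_{[Y,X+fQ]_+,\,0}.$$
By injectivity in Theorem 5.1, locality means $[X+fQ,\mathcal K_-]\subset\mathcal K_-$. Lemma 7.5 solves this condition. Computing $D_x*Z$ for $f=1$ and $f=\lambda^{-1}$ gives the flows 2 and 3. $\square$

### 6.2 Conservation Laws

A local conservation law is a pair of local functions $(\rho,\sigma)$ with $D_t\rho=D_x\sigma$. Pairs $(D_xF,D_tF)$ with $F$ local are trivial.

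For $X\in\mathcal C_{>0}$, let $\mathcal H_X=D_xJ(X)=-\langle E,X^\Theta\rangle$ be the Hamiltonian density of [1]. Put
$$T'=T-J(\xi),\qquad \eta_C=\delta_C,\qquad \eta_Y=\delta_Y-\langle Q\xi,Y\rangle\delta_C\quad(Y\in\mathcal K_-).$$
The fields $\eta$ commute with $D_x$ and $D_t$. By (2.5), $\delta_YJ(\xi)=\langle QY,\xi\rangle$, so $\eta_YT'=0$ for $Y\in\mathcal K_-$. In the coordinates $x,t,U,S,T'$, the fields $\eta$ are thus the left-invariant fields on the group of pairs $g=(S,T')$, whose Lie algebra is $\overline{\mathcal K}_-\oplus\mathbb CC$. Their common kernel in $\mathcal O_1$ is the ring of local functions. Moreover,
$$-(D_xg)g^{-1}=K^-+(x\mathcal H_E+t\mathcal H_b)\,C. \tag{6.1}$$

**Theorem 6.2.** *Modulo trivial ones, the local conservation laws of (2.2) are exactly those with densities*
$$\langle h,A\rangle+\langle X,K^-\rangle+\kappa\,(x\mathcal H_E+t\mathcal H_b).$$
*Here $h$ lies in the center of $\mathcal G_0$, $X\in\mathcal K_{>0}$ is orthogonal to $[\mathcal K_-,\mathcal K_-]$, and $\kappa\in\mathbb C$. The triple $(h,X,\kappa)$ is unique.*

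*Proof.* Apply Theorem 3.1 and Lemma 4.1 to $\mathcal V=\mathcal O_1$. Then $\gamma$ is a character of $\mathcal G_+$. By Lemma 7.1(b) it kills $\mathcal G_{>0}$, so $\gamma=\langle h,\cdot\rangle$ with $h$ central in $\mathcal G_0$. Thus
$$\rho=\langle h,A\rangle+D_xF,\qquad \sigma=\langle h,B\rangle+D_tF,\qquad F\in\mathcal O_1 .$$
By (2.2), every such $h$ gives a conservation law.

If $\rho=\sigma=0$, uniqueness in Theorem 3.1 makes the whole cocycle vanish. Its values on $\mathfrak r$ show that $F$ is constant, and then $h=0$. So $(\rho,\sigma)$ determines $h$, and determines $F$ up to a constant.

The functions $D_xF$ and $D_tF$ are local exactly when all $\eta F$ are killed by $D_x$ and $D_t$. By Corollary 3.1 this means that all $\eta F$ are constants. These constants form a character of $\mathcal K_-\oplus\mathbb CC$ that vanishes in low grades. Equivalently,
$$F=-\langle X,\log S\rangle-\kappa T'+(\text{a local function}),$$
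with unique $X$ and $\kappa$ as in the statement. Now use (6.1). $\square$

### 6.3 Zero-Curvature Representations

Let $\mathfrak f=\mathcal G_+\oplus\mathcal K_-\oplus\mathbb CC$ be the direct sum of Lie algebras. Equation (2.2) has the local zero-curvature representation
$$\mathsf A=\big(E+A,\,-(D_xg)g^{-1}\big),\qquad \mathsf B=\big(B,\,-(D_tg)g^{-1}\big),$$
with values in the completion of $\mathfrak f$. The next theorem shows that it is universal, with no nilpotent ideal left undetermined.

**Theorem 6.3.** *Let a covering have local coefficients. After a change of fibre coordinates involving only $y$ and local functions, $v_x=\pi(\mathsf A)$ and $v_t=\pi(\mathsf B)$. Here $\pi$ is a homomorphism from $\mathfrak f$ to vector fields on the fibre, and it vanishes in low grades.*

*Proof.* Choose the base point over the given jet so that $g=1$. Take $\iota$, $\bar y$ and $\gamma$ as in Lemma 4.1, with $q=1$, and put $\pi=\gamma$ on $\mathcal G_+$.

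For $Y\in\mathcal K_-\oplus\mathbb CC$, the field $\eta_Y$ has two lifts to the covering. The first kills $y$. It commutes with $\nabla_x,\nabla_t$ because the coefficients are local. The second is obtained by replacing $\delta$ with $\iota$. It kills $\bar y$ and also commutes with $\nabla_x,\nabla_t$.

Let $\pi(Y)$ be the first lift minus the second. It vanishes for low $Y$. By Theorem 3.1 it commutes with $\iota(\widehat{\mathcal G})$, and hence with $\iota(\mathfrak d)$. It is therefore a vector field in $\bar y$ alone and commutes with $\gamma(\mathcal G_+)$. Both lifts are homomorphisms, so $\pi$ is a homomorphism.

Integrate $\pi$ to a local right action of the pairs $g$, and put $\hat y=\bar y\cdot g^{-1}$. The first lifts kill $\hat y$, so $\hat y$ depends only on $y$ and local functions. Differentiating gives
$$\nabla_x\hat y=\gamma(E+A)(\hat y)-\pi\big((D_xg)g^{-1}\big)(\hat y),$$
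and similarly for $t$. $\square$

### 6.4 Example: Constrained KP and $N$-Wave Equations

Take $\mathfrak g=sl(M+n+1)$ with $M\ge1$, in the constrained KP gradation of [1, §6]. Then $m=n+1$ and $\mathcal K=sl(M)[\lambda^{\pm1}]\oplus\mathcal C$, where $\mathcal C$ has one generator $b_N$ in each grade $N$.

For each flow $b=b_N$ with $N\ge2$, the local symmetries are spanned by the $gl(M)$ rotations, the isospectral flows, the scaling and, if $n=0$, the boost. No non-zero $X\in\lambda\,sl(M)[\lambda]$ gives a local flow. The local conservation laws are spanned by:

* $n$ densities linear in $A$;
* one density for each generator of $\mathcal C_{>0}$;
* $M^2-1$ densities with $X\in\lambda\,sl(M)$;
* the density $x\mathcal H_E+t\mathcal H_b$.

For the $N$-wave equations, $m=1$, the element $e$ is regular in a Cartan subalgebra $\mathfrak h$, and $b\in\mathfrak hz$ is not a multiple of $E$. The local symmetries are given by $\mathfrak h[z]$, the scaling and the boost. The local conservation laws are given by $z\mathfrak h[z]$ and $x\mathcal H_E+t\mathcal H_b$.

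## 7. Background on Loop Algebras and Their Derivations

We use the following theorem of Garland and R. L. Wilson [14]: $\widehat{\mathcal G}$ is the universal central extension of $\mathcal G$. In particular, $\widehat{\mathcal G}$ is perfect, and for every central extension $\mathcal I\to\widehat{\mathcal G}$ the map $[\mathcal I,\mathcal I]\to\widehat{\mathcal G}$ is an isomorphism.

Suppose that $\mathfrak g=\mathfrak l\oplus\mathfrak p$, where $\mathfrak l$ is a subalgebra, $[\mathfrak l,\mathfrak p]\subset\mathfrak p$ and $\mathfrak p\ne0$. Then $\mathfrak p+[\mathfrak p,\mathfrak p]$ is a non-zero ideal, so
$$\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]. \tag{7.1}$$

**Lemma 7.1.**

*(a) $\widehat{\mathcal G}=\mathcal M+[\mathcal M,\mathcal M]$.*

*(b) In $\mathcal G$ we have $\mathcal G_j=\mathcal M_j+[\mathcal M_1,\mathcal M_{j-1}]=[\mathcal G_1,\mathcal G_{j-1}]$ for all $j$.*

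*(c) An ideal of $\widehat{\mathcal G}$ whose image in $\mathcal G$ contains a non-zero homogeneous element equals $\widehat{\mathcal G}$.*

*Proof.* (a) Modulo $C$ this is (7.1) for $\mathfrak p=[e,\mathfrak g]$. For $X,Y\in\mathcal M_0$ we have $[\lambda X,\lambda^{-1}Y]-[X,Y]=m\langle X,Y\rangle C$, which supplies $C$.

(b) The Leibniz rule for $\operatorname{ad}E$ shows that $[\mathcal M_i,\mathcal M_{j-i}]$ is independent of $i$ modulo $\mathcal M_j$. Also $\mathcal M_j=[E,\mathcal M_{j-1}]$.

(c) Let $X$ be the homogeneous element. The ideal of $\mathcal G$ generated by $[X,\mathcal G]$ is non-zero, graded and stable under $\lambda^{\pm1}$. It is the loop algebra of an ideal of $\mathfrak g$, hence all of $\mathcal G$. An ideal of $\widehat{\mathcal G}$ that maps onto $\mathcal G$ contains $[\widehat{\mathcal G},\widehat{\mathcal G}]=\widehat{\mathcal G}$. $\square$

**Lemma 7.2.** *There are non-parallel weights $\alpha,\beta$ with $[\mathfrak g^\alpha,\mathfrak g^\beta]\ne0$.*

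*Proof.* Fix $\alpha$, and let $\mathfrak p$ be the sum of the $\mathfrak g^\beta$ with $\beta$ not parallel to $\alpha$. If $\omega_\alpha$ is not a multiple of $k_\alpha$, then $\mathfrak p=[e,\mathfrak g]$. If $\omega_\alpha=\kappa k_\alpha$, then $\mathfrak p$ is the orthogonal complement of the centralizer of the coefficients of $b-\kappa E$. It is non-zero because $b\ne\kappa E$. In both cases $\mathfrak p$ generates $\mathfrak g$ by (7.1), so it cannot commute with $\mathfrak g^\alpha$. $\square$

In the untwisted homogeneous case the next lemma follows from [10].

**Lemma 7.3.** *A subalgebra $\mathfrak s\subset\mathcal G_+$ of finite codimension contains $q\mathcal G_+$ for some $q\ne0$.*

*Proof.* Let $\mathfrak s_1$ be the kernel of the action of $\mathfrak s$ on $\mathcal G_+/\mathfrak s$. It has finite codimension in $\mathcal G_+$, so it spans $\mathcal G_{\rm rat}$ over $\mathbb C(\lambda)$. Hence $[\mathfrak s_1,\mathcal G_+]\subset\mathfrak s$ is a submodule of full rank in the finitely generated $\mathbb C[\lambda]$-module $\mathcal G_+$. $\square$

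Part (a) below uses the standard centroid argument (compare [16]).

**Lemma 7.4.** *Let $I=q\mathcal G_+$.*

*(a) Every derivation $d:I\to\mathcal G_+$ is the restriction of $\operatorname{ad}Z$ for a unique $Z\in\mathcal D_q$. It is determined by its values on a finite subset of $I$ that does not depend on $d$.*

*(b) The space $\mathcal D_q/\mathcal G_+$ is a union of finite-dimensional modules over $\mathcal G_+/I$.*

*(c) $\mathcal D_1=\mathcal G_+\oplus\mathbb C[\lambda]Q$ if $m>1$, and $\mathcal D_1=\mathcal G_+\oplus\lambda^{-1}\mathbb C[\lambda]Q$ if $m=1$.*

*Proof.* (a) The algebra $\mathcal G_{\rm rat}$ becomes $\mathfrak g\otimes\mathbb C(z)$ over $\mathbb C(z)$. So it is central simple over $\mathbb C(\lambda)$, and its $\mathbb C(\lambda)$-linear derivations are inner.

The map $\chi=d\lambda-\lambda d$ satisfies $\chi[X,Y]=[X,\chi Y]=[\chi X,Y]$. Hence $[X,\chi(\lambda Y)]=[X,\lambda\chi Y]$, and $\chi$ is $\mathbb C[\lambda]$-linear. It extends to an endomorphism of the adjoint module $\mathcal G_{\rm rat}$, and so is a scalar $m\lambda f$ with $f\in\mathbb C(\lambda)$. Then $d-fQ$ is $\mathbb C[\lambda]$-linear, hence inner in $\mathcal G_{\rm rat}$.

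Choose a basis $X_i\in I$ of $\mathcal G_{\rm rat}$. The values of $d$ on the $X_i$ and on $\lambda X_1$ determine $f$, and then $Z$.

(b) The Jacobi identity gives $[\mathcal G_+,\mathcal D_q]\subset\mathcal D_q\cap\mathcal G_{\rm rat}$. If $Y$ lies in this intersection, then $\lambda q\operatorname{ad}Y$ is polynomial in $z$ on $\mathfrak g$, so $\lambda qY\in\mathcal G_+$. The intersection is thus finite-dimensional modulo $\mathcal G_+$.

(c) The listed elements clearly lie in $\mathcal D_1$. Conversely, let $Z=Y+fQ\in\mathcal D_1$. The proof of (a) gives $\lambda f\mathcal G_+\subset\mathcal G_+$. So $\lambda f$ is a polynomial, and then $Y\in\mathcal G$. We may therefore assume that $Z$ is homogeneous.

If its grade is at most $-2$, it kills the generators $\mathcal G_0,\mathcal G_1$ of $\mathcal G_+$, so $Z=0$. If its grade is $-1$, then $[Y,\mathcal G_0]=0$. Hence $Y$ is orthogonal to $[\mathcal G_1,\mathcal G_0]=\mathcal G_1$, and $Y=0$. A term $fQ$ of grade $-1$ exists only for $m=1$. $\square$

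**Lemma 7.5.** *Let $X\in\mathcal K_+$ and $f\in\lambda^{-1}\mathbb C[\lambda]$. Then $[X+fQ,\mathcal K_-]\subset\mathcal K_-$ if and only if $X\in\mathcal K_0\oplus\mathcal C_{>0}$ and $f\in\mathbb C+\mathbb C\lambda^{-1}$.*

*Proof.* Sufficiency is clear. For necessity we may assume that $X+fQ$ is homogeneous of grade $j\ge1$. It then kills $\mathcal K_{-1},\dots,\mathcal K_{-j}$. The form is non-degenerate on $\mathcal C$ and $E\in\mathcal C_1$, so $\mathcal C_{-1}\ne0$. Acting on $\mathcal C_{-1}$ gives $f=0$.

Write $X=az^j$, and let $\mathfrak k$ be the centralizer of $e$, a reductive algebra. Repeated application of $\operatorname{ad}X$ carries each negative grade into the range $[-j,-1]$ and then kills it. So $\operatorname{ad}a$ is nilpotent on $\mathfrak k$. Thus $a$ is the sum of a central element and a homogeneous nilpotent element $a'\in[\mathfrak k,\mathfrak k]$.

By the Jacobson–Morozov theorem $a'\in[\mathfrak k,a]$. Taking graded components gives $a'\in[\mathfrak k_0,a]$. But
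$$\langle[\mathcal K_0,X],\mathcal K_{-j}\rangle=\langle\mathcal K_0,[X,\mathcal K_{-j}]\rangle=0,$$
so $[\mathcal K_0,X]=0$. Hence $a'=0$ and $X\in\mathcal C$. $\square$
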